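\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\bx}{\operatorname{Box}}
\newcommand{\Cal}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}

\title{A short construction of wild theories with o-minimal open core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hieronymi, Nell and Walsberg proved that every o-minimal theory of densely ordered groups is an open core of a theory that interprets a model of a prescribed theory $T'$, and that is NIP or strongly dependent whenever $T'$ is. We give a short proof. It needs only basic facts about o-minimality and the descriptions of NIP and strong dependence by indiscernible sequences, and it makes no use of the group.
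\end{abstract}

\maketitle

\section{Introduction}

Suppose that a structure $\Cal R$ carries a dense linear order without endpoints. The open subsets of $R,R^2,\dots$ that are definable in $\Cal R$ with parameters generate a reduct $\Cal R^{\circ}$, which Miller and Speissegger \cite{MS} called the \textbf{open core} of $\Cal R$. Following Dolich, Miller and Steinhorn \cite{DMS1}, a theory $T$ is \textbf{an open core of} a theory $T^*$ if the open core of each model of $T^*$ is interdefinable with some model of $T$. Hieronymi, Nell and Walsberg \cite{HNW} showed that an o-minimal open core does not limit what a theory can interpret. The purpose of this note is to give a short proof of their theorem, in the following form.

\begin{thmA}
Suppose that $T$ and $T'$ are consistent theories, and that $T$ is o-minimal and contains the theory of dense linear orders without endpoints. Then some complete theory $T^*\supseteq T$ has all of the following properties:
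\begin{enumerate}
\item each model of $T^*$ interprets a model of $T'$,
\item $T$ is an open core of $T^*$,
\item if $T'$ is NIP, then so is $T^*$,
\item if $T'$ is strongly dependent, then so is $T^*$.
\end{enumerate}
\end{thmA}

\noindent This is \cite[Theorem A]{HNW} without the assumption that $T$ extends the theory of ordered groups. We also recover \cite[Theorem B]{HNW}, again without the group.

\begin{thmB}
Suppose that $\Cal R$ is an o-minimal expansion of $(\R,<)$ in a language of cardinality less than $|\R|$, and that $T'$ is a consistent theory with $|T'|\leq|\R|$. Then $\Cal R$ has an expansion $\Cal S$ such that $\Cal S^{\circ}$ is interdefinable with $\Cal R$, a model of $T'$ is interpretable in $\Cal S$, and $\Cal S$ is NIP (respectively, strongly dependent) if $T'$ is.
\end{thmB}

\noindent Here is the plan. Take $\Cal M\models T$ and $\Cal M'\models T'$, and fix a point $o\in M'$. We split an independent set $B\subseteq M$ into dense pieces indexed by $M'$. Let $\pi:M\to M'$ send each piece to its index and everything else to $o$, and let $T^*$ be the theory of $\Cal M$ together with the structure of $\Cal M'$ pulled back along $\pi$. The piece with index $o$ is not named in $T^*$, but the union $P$ of the other pieces is. Call a tuple \emph{free} if its entries together with $P$ form an independent set. We show that the type of a free tuple $a$ is determined by its o-minimal type and the type of $\pi(a)$. Statement (2) follows because the endpoints of a box can be perturbed to a free tuple. Statements (3) and (4) follow because an indiscernible sequence and a finite tuple can be made free at the cost of finitely many cuts.\newline

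\noindent The idea of placing $\Cal M'$ on the quotient of an independent set by an equivalence relation with dense classes is that of \cite{HNW}, and dense independent sets come from Dolich, Miller and Steinhorn \cite{DMS2}. The proof in \cite{HNW} axiomatizes the resulting theory, establishes completeness, and reduces all formulas to a special form. It relies on existence and extension results from \cite{DMS2}, on an open core criterion of Boxall and Hieronymi \cite{BH}, and on an NIP criterion of G\"unayd\i n and Hieronymi \cite{GH}. Strong dependence requires a separate argument, modelled on Berenstein, Dolich and Onshuus \cite{BDO}. One could instead approach (3) through the preservation of NIP under enrichment of a stably embedded set (see \cite{JS,CDHJR}), but the structure to be enriched would still have to be analysed first.\newline

\noindent We use none of these results, and three changes make this possible. First, the unnamed piece of $B$ supplies the elements independent over $P$ that the back-and-forth argument needs. This removes both the group and the appeal to \cite{DMS2}, and one extension step then serves for elements inside and outside $P$. Second, we take the theory of a single structure and describe formulas only on free tuples. Thus we neither need nor obtain the axioms and the global normal form of \cite{HNW}. Third, one short lemma yields NIP and strong dependence together, with no transfinite induction along the coordinates of a sequence and no reduction to a single variable.\newline

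\noindent Several of the remaining ideas are borrowed. Free tuples are a variant of the $H$-independent tuples of Berenstein and Vassiliev \cite{BV}, who also work without a group. Proposition \ref{prop:types} follows the pattern of the back-and-forth arguments in \cite{vdD-pairs,DMS2,BV,HNW}. The proof of Theorem \ref{thm:core} is a direct version of the method of \cite[Theorem 2.3 and Corollary 3.2]{BH}. Absorbing finitely many terms into an indiscernible sequence, as in Lemma \ref{lem:cut}, is a device from \cite[Section 4]{HNW}. A map with dense fibres is also used by Block Gorman and Elbaz Saban \cite{BE}, who show that having o-minimal open core is not an elementary property. So it matters that we verify (2) in a saturated model.

\subsection*{Notation} Definable means definable with parameters, and intervals are open and non-empty. Tuples may be infinite and may have repeated entries. Maps act on tuples entrywise. In set-theoretic contexts a tuple stands for its set of entries, so that $aP$ is the union of this set with $P$. We write $\Int(Y)$ for the interior of $Y$. The operator $\dcl$, and with it the words \emph{independent}, \emph{basis} and \emph{rank}, always refers to the o-minimal language $\Cal L$.

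Apart from the characterizations recalled in Fact \ref{fact:step}, we use only the following standard facts. For (1) see \cite{PS}. Part (2) follows from cell decomposition \cite[Chapter 3]{vdD-book}, since cells are locally closed. For (3) see \cite[Chapter 4 and Appendix A]{Simon}.

\begin{fact}\label{fact:omin}
Let $\Cal M$ be a densely ordered o-minimal structure.
\begin{enumerate}
\item The operator $\dcl$ is a pregeometry.
\item A definable set that is dense in a non-empty open box contains a non-empty open subset of that box. Every definable set is a boolean combination of definable open sets.
\item $\Th(\Cal M)$ is NIP and strongly dependent.
\end{enumerate}
\end{fact}

\section{The fusion}\label{sec:fusion}

In this section and the next, $\Cal M$ is an o-minimal $\Cal L$-structure expanding a dense linear order without endpoints, and $\Cal M'$ is an arbitrary $\Cal L'$-structure. We assume that
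\begin{equation}\label{eq:size}\tag{$*$}
|\Cal L|+\aleph_0<|M|,\qquad |M'|\leq|M|,\qquad |W|=|M|\ \text{ for every interval } W\subseteq M.
\end{equation}
Naming an element affects neither NIP nor strong dependence, so we may suppose that $\Cal L'$ contains a constant symbol $o$.

\begin{lem}\label{lem:pi}
There are a set $B\subseteq M$ and a map $\pi:M\to M'$ such that
\begin{itemize}
\item[(i)] $B$ is independent,
\item[(ii)] $B\cap\pi^{-1}(s)$ is dense in $M$ for every $s\in M'$,
\item[(iii)] $\pi(x)=o$ for every $x\in M\setminus B$.
\end{itemize}
\end{lem}
\begin{proof}
Let $(W_\alpha,s_\alpha)_{\alpha<|M|}$ list all pairs consisting of an interval of $M$ and an element of $M'$. Recursively choose $b_\alpha\in W_\alpha\setminus\dcl(\{b_\beta:\beta<\alpha\})$. This is possible by \eqref{eq:size}, as the excluded set has cardinality less than $|M|$. By exchange, $B:=\{b_\alpha:\alpha<|M|\}$ is independent. Put $\pi(b_\alpha):=s_\alpha$, and $\pi(x):=o$ for $x\notin B$.
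\end{proof}

\noindent Let $\Cal L^*$ consist of $\Cal L$ and a new $n$-ary relation symbol $R_\varphi$ for each $\Cal L'$-formula $\varphi(x_1,\dots,x_n)$ with $n\geq 1$. Expand $\Cal M$ to an $\Cal L^*$-structure $\Cal M^*$ by declaring
\begin{equation}\label{eq:R}\tag{$\dagger$}
\Cal M^*\models R_\varphi(a)\quad\Longleftrightarrow\quad\Cal M'\models\varphi(\pi(a)),
\end{equation}
and let $T^*:=\Th(\Cal M^*)$. There is no symbol for $B$ in $\Cal L^*$. However, the set
\[
P:=\{x:\pi(x)\neq o\}\subseteq B
\]
is $\Cal L^*$-definable without parameters.

\begin{prop}\label{prop:interpret}
Each model of $T^*$ interprets a model of $\Th(\Cal M')$.
\end{prop}
\begin{proof}
The surjection $\pi$ identifies the quotient of $M$ by $R_{x_1=x_2}$ with $M'$, and the relations $R_\varphi$ induce the structure $\Cal M'$ on this quotient. No parameters are involved, so the same formulas interpret a model of $\Th(\Cal M')$ in any model of $T^*$.
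\end{proof}

\noindent From now on we work in a monster model $(\M,\M',\pi,B)$ of the theory of the two-sorted structure $(\Cal M,\Cal M',\pi,B)$, and the letters $\pi$, $B$ and $P$ refer to this model. Conditions (i)--(iii) are expressed by sets of first-order sentences, so they still hold. Through \eqref{eq:R} we regard $\M$ as a model of $T^*$, which is as saturated as we wish.

\subsection{Back-and-forth system} We first single out the tuples whose types we will describe.

\begin{defn}
A tuple $a$ from $\M$ is \textbf{free} if the set $aP$ is independent.
\end{defn}

\noindent The empty tuple is free, and so is every subtuple of a free tuple. Since $P$ is definable, freeness is expressed by a set of $\Cal L^*$-formulas without parameters.

\begin{lem}\label{lem:free}
Let $a$ be a finite free tuple.
\begin{enumerate}
\item For every tuple $b$ there is a tuple $c$ from $bP$ such that $ac$ is free and $b\subseteq\dcl(ac)$. If $b$ is finite, then $c$ can be taken finite.
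\item For every interval $W\subseteq\M$ and every $s\in\M'$ there is $b\in W$ such that $\pi(b)=s$ and $ab$ is free.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Extend $aP$ to a basis of $abP$. Each entry of $b$ is definable from finitely many basis elements. Let $c$ list those among them that do not occur in $a$.

(2) By (ii), the set $Z:=W\cap B\cap\pi^{-1}(s)$ is infinite. If $s\neq o$, then $Z\subseteq P$ and any $b\in Z$ will do. If $s=o$, then $Z\subseteq B\setminus P$, so $Z$ is independent over $P$ by (i). As $\dcl(aP)$ has finite rank over $P$, we can take $b\in Z\setminus\dcl(aP)$.
\end{proof}

\begin{prop}\label{prop:types}
The $\Cal L^*$-type of a free tuple $a$ is determined, among free tuples, by $\tp_{\Cal L}(a)$ and $\tp_{\Cal L'}(\pi(a))$.
\end{prop}
\begin{proof}
It is enough to treat finite tuples. Write $a\sim a'$ if $a$ and $a'$ are finite free tuples with $\tp_{\Cal L}(a)=\tp_{\Cal L}(a')$ and $\tp_{\Cal L'}(\pi(a))=\tp_{\Cal L'}(\pi(a'))$. In that case $a\mapsto a'$ extends to a unique $\Cal L$-elementary bijection $\sigma:\dcl(a)\to\dcl(a')$. We show that these maps form a back-and-forth system of partial $\Cal L^*$-isomorphisms. It follows that they are $\Cal L^*$-elementary, which is what we need.

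If $x\in\dcl(a)$ is not an entry of $a$, then $\sigma(x)$ is not an entry of $a'$. By freeness neither element lies in $P$, so $\pi(x)=o=\pi(\sigma(x))$. Since $o$ is a constant of $\Cal L'$, and $\pi(a)$ and $\pi(a')$ have the same type, $\sigma$ preserves each $R_\varphi$. Thus $\sigma$ is a partial $\Cal L^*$-isomorphism.

By Lemma \ref{lem:free}(1), any element of $\M$ lies in the definable closure of a finite free tuple extending $a$. Adding entries one at a time and using symmetry, it therefore suffices to show the following: if $b\in\M$ is not an entry of $a$ and $ab$ is free, then $ab\sim a'b'$ for some $b'\in\M$.

By freeness $b\notin\dcl(a)$. So by o-minimality and saturation, the set of $b'$ with $\tp_{\Cal L}(a'b')=\tp_{\Cal L}(ab)$ contains an interval $W$. By saturation there is also $s\in\M'$ with $\tp_{\Cal L'}(\pi(a')s)=\tp_{\Cal L'}(\pi(ab))$. Lemma \ref{lem:free}(2) gives $b'\in W$ such that $\pi(b')=s$ and $a'b'$ is free. Then $ab\sim a'b'$.
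\end{proof}

\noindent Because freeness is type-definable, compactness turns this into a statement about formulas.

\begin{cor}\label{cor:formulas}
Every $\Cal L^*$-formula $\chi(x)$ agrees on free tuples with a boolean combination of $\Cal L$-formulas and formulas $R_\varphi(x)$.
\end{cor}

\subsection{Open sets} We can now identify the open core.

\begin{theorem}\label{thm:core}
The open core of any model of $T^*$ is interdefinable with the $\Cal L$-reduct of that model.
\end{theorem}
\begin{proof}
By Fact \ref{fact:omin}(2), every $\Cal L$-definable set is definable in the open core. It remains to show that every open $\Cal L^*$-definable set is $\Cal L$-definable. It suffices to do so in $\M$, because openness and definability by some instance of a given $\Cal L$-formula are both first-order conditions on the parameters.

Let $U\subseteq\M^n$ be open and $\Cal L^*$-definable over a finite tuple $c$. By Lemma \ref{lem:free}(1) we may assume that $c$ is free. For $d\in\M^{2n}$ let $\bx(d):=\prod_{j=1}^n(d_{2j-1},d_{2j})$. By $2n$ applications of Lemma \ref{lem:free}(2), the set
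\[
D:=\{d\in\M^{2n}: cd\text{ is free and }\pi(d)=(o,\dots,o)\}
\]
is dense in $\M^{2n}$. The tuple $\pi(cd)$ is the same for all $d\in D$. Hence Corollary \ref{cor:formulas} gives an $\Cal L$-definable set $Y\subseteq\M^{2n}$ such that
\[
\bx(d)\subseteq U\iff d\in Y\qquad\text{for all }d\in D.
\]
We finish the proof by checking that
\[
U=\bigcup_{d\in\Int(Y)}\bx(d).
\]
If $x$ belongs to the right-hand side, then $\{d\in\Int(Y):x\in\bx(d)\}$ is open and non-empty. So it contains some $d\in D$, and $x\in\bx(d)\subseteq U$. Conversely, let $x\in U$. As $U$ is open, there is a non-empty open box $V\subseteq\M^{2n}$ such that $x\in\bx(d)\subseteq U$ for all $d\in V$. Then $V\cap D\subseteq Y$, so $Y$ is dense in $V$. By Fact \ref{fact:omin}(2), some $d\in V$ lies in $\Int(Y)$.
\end{proof}

\section{Preservation of NIP and strong dependence}\label{sec:NIP}

Call a function on a linear order $I$ a \textbf{step function} if $I$ can be partitioned into finitely many convex sets on each of which the function is constant. Any function of finitely many step functions is again a step function. We use the standard characterizations below; see \cite[Chapters 2 and 4]{Simon} and \cite{Shelah}. The second is the definition of strong dependence adopted in \cite{HNW}.

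\begin{fact}\label{fact:step}
In a monster model of a complete theory, let $(a_i)_{i\in I}$ range over indiscernible sequences of possibly infinite tuples, and let $b$ range over finite tuples.
\begin{enumerate}
\item The theory is NIP if and only if, for all $(a_i)_{i\in I}$ and $b$ and every formula $\chi$, the truth value of $\chi(a_i,b)$ is a step function of $i$.
\item The theory is strongly dependent if and only if, for all $(a_i)_{i\in I}$ and $b$, the type $\tp(a_ib)$ is a step function of $i$.
\end{enumerate}
\end{fact}

\noindent The next lemma reduces both conditions for $T^*$ to the case of free tuples. In it, indiscernibility refers to $\Cal L^*$.

\begin{lem}\label{lem:cut}
Let $(a_i)_{i\in I}$ be an indiscernible sequence in $\M$ and let $b$ be a finite tuple. Then $I$ has a finite partition into convex sets with the following property. For each infinite part $J$ there are an indiscernible sequence $(c_i)_{i\in J}$, a finite tuple $d$, and a tuple $F$ of functions $\Cal L$-definable without parameters, such that
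\[
c_id\text{ is free}\quad\text{and}\quad a_ib=F(c_id)\qquad\text{for all }i\in J.
\]
\end{lem}
\begin{proof}
Let $A$ be the set of all entries of all the $a_i$, and let $u$ be a maximal subtuple of $b$ that is independent over $A\cup P$. Then $b\subseteq\dcl(upe)$ for some finite tuple $p$ from $P$ and some $e=a_{i_1}\dots a_{i_k}$. Put $d:=up$, and partition $I$ into the points $i_1,\dots,i_k$ and the convex sets into which they cut the rest of $I$.

Let $J$ be an infinite part and fix $j\in J$. The sequence $(ea_i)_{i\in J}$ is indiscernible. By Lemma \ref{lem:free}(1) there is a free tuple $c$ from $ea_jP$ with $ea_j\subseteq\dcl(c)$. By Ramsey's theorem and compactness there are tuples $c_i$ such that $(ea_ic_i)_{i\in J}$ is indiscernible and each of its terms has the same $\Cal L^*$-type as $ea_jc$.

Each $c_i$ is then a free tuple from $A\cup P$. Since $u$ is independent over $A\cup P$ and $p\subseteq P$, the tuple $c_id$ is free. Finally, $ea_i$ is obtained from $c_i$, and $b$ from $de$, by $\Cal L$-definable functions that involve no parameters and do not depend on $i$. Composing them gives $F$.
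\end{proof}

\begin{theorem}\label{thm:tame}
If $\Th(\Cal M')$ is NIP, then so is $T^*$. If $\Th(\Cal M')$ is strongly dependent, then so is $T^*$.
\end{theorem}
\begin{proof}
We verify the conditions of Fact \ref{fact:step} for an $\Cal L^*$-indiscernible sequence $(a_i)_{i\in I}$ and a finite tuple $b$. It is enough to do this on each infinite part $J$ given by Lemma \ref{lem:cut}. There, every formula in $a_ib$ can be rewritten, uniformly in $i$, as a formula in $c_id$. So we may assume that each $a_ib$ is free. Note that $(a_i)_{i\in I}$ is $\Cal L$-indiscernible, and that $(\pi(a_i))_{i\in I}$ is $\Cal L'$-indiscernible by \eqref{eq:R}.

Suppose that $\Th(\Cal M')$ is NIP, and let $\chi$ be an $\Cal L^*$-formula. By Corollary \ref{cor:formulas}, the truth value of $\chi(a_i,b)$ is a function of the truth values of finitely many $\Cal L$-formulas at $a_ib$ and finitely many $\Cal L'$-formulas at $\pi(a_i)\pi(b)$. These are step functions of $i$, because $\Th(\Cal M)$ and $\Th(\Cal M')$ are NIP.

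Suppose that $\Th(\Cal M')$ is strongly dependent. By Proposition \ref{prop:types}, $\tp_{\Cal L^*}(a_ib)$ is a function of $\tp_{\Cal L}(a_ib)$ and $\tp_{\Cal L'}(\pi(a_i)\pi(b))$. These are step functions of $i$, because $\Th(\Cal M)$ and $\Th(\Cal M')$ are strongly dependent.
\end{proof}

\section{Proof of Theorems A and B}

All that is left is to choose structures satisfying \eqref{eq:size}.

\begin{proof}[Proof of Theorem A]
Let $\Cal L$ be the language of $T$. Take any $\Cal M'\models T'$ and a cardinal $\lambda>|\Cal L|+|M'|+\aleph_0$. By compactness and L\"owenheim--Skolem there is an elementary chain $\Cal M_0\preceq\Cal M_1\preceq\cdots$ of models of $T$ of cardinality $\lambda$ such that every interval with endpoints in $M_k$ contains $\lambda$ points of $M_{k+1}$. Its union $\Cal M$ satisfies \eqref{eq:size}. The theory $T^*$ of Section \ref{sec:fusion} is complete and contains $T$. It satisfies (1) by Proposition \ref{prop:interpret}, (2) by Theorem \ref{thm:core}, and (3) and (4) by Theorem \ref{thm:tame}.
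\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\Cal M:=\Cal R$, and let $\Cal M'$ be a model of $T'$ of cardinality at most $|\R|$. Then \eqref{eq:size} holds, and the same three results show that $\Cal S:=\Cal M^*$ is as required.
\end{proof}

\end{document}
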